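\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Sharp rigidity and nonradial solutions]{Sharp rigidity and nonradial solutions for the Liouville equation with a nonlinear Robin boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\ \
We consider the equation $-\Delta u=e^{2u}$ in the unit disk with the boundary condition $\partial_\nu u+\lambda=e^u$. Dou, Hu and Peng classified its solutions for $\lambda\le2$. We show that a solution exists if and only if $\lambda>0$, and that a nonradial solution exists if and only if $\lambda=1$ or $\lambda>2$. For $\lambda\neq1$, a solution is radial as soon as $u_z^2-u_{zz}$ vanishes at the origin to order at least $\lambda-2$, and this order is optimal for every $\lambda>2$. The number of noncongruent solutions is an unbounded function of $\lambda$. We also carry the classification past $\lambda=2$: on an interval $(2,2+\varepsilon)$ there is exactly one nonradial solution up to rotation.

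\smallskip
\noindent\textbf{Keywords}\ \ Liouville equation, symmetry breaking, classification, Hardy space, global bifurcation.

\noindent\textbf{Mathematics Subject Classification (2020).} 35J25, 35B32, 35J20, 30H10.

\section{Introduction}

Let $\D\subset\mathbb C$ be the unit disk and $\nu$ the outer normal on $\Sone=\partial\D$. The metric $e^{2u}|dz|^2$ has Gaussian curvature $K$ and boundary curvature $k$ when
\begin{equation}\label{general}
\begin{cases}
-\Delta u=Ke^{2u}&\text{in }\D,\\
\partial_\nu u+\lambda=ke^u&\text{on }\Sone
\end{cases}
\end{equation}
holds with $\lambda=1$. For constant $K$ and $k$ this problem is conformally invariant and its solutions are known, see \cite{HW}. Other values of $\lambda$ destroy the invariance, and one asks whether the solutions must then be radial. Wang \cite{W} treated $K=0$ for all $\lambda>0$. Cai and Shouman \cite{CS} treated all constants $K,k$ for $0<\lambda\le1$.

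This paper concerns solutions $u\in C^\infty(\overline\D)$ of
\begin{equation}\label{main}
\begin{cases}
-\Delta u=e^{2u}&\text{in }\D,\\
\partial_\nu u+\lambda=e^u&\text{on }\Sone.
\end{cases}
\end{equation}
The closest earlier work is that of Dou, Hu and Peng \cite{DHP}. They showed that there is no solution for $\lambda\le0$, and that the radial solutions are
\begin{equation}\label{radial}
u=\log\frac{2R}{1+R^2|z|^2},\qquad (\lambda-2)R^2-2R+\lambda=0,\quad R>0.
\end{equation}
These exist exactly for $0<\lambda\le1+\sqrt2$. Their main theorem says that there are no other solutions if $\lambda\le2$ and $\lambda\ne1$. At $\lambda=1$ the automorphisms of $\D$ produce nonradial ones. For $2<\lambda\le3$ they proved that, if $u$ is nonradial, the holomorphic function
\[
q=u_z^2-u_{zz}
\]
does not vanish at the origin. Their results leave open whether a nonradial solution exists for any $\lambda\ne1$, and whether \eqref{main} is solvable at all for $\lambda>1+\sqrt2$.

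For the related double mean field equation, Battaglia and L\'opez-Soriano \cite{BL1} obtained quantization and min-max results, and Battaglia, Caristo, Hu and Wang \cite{BCHW} constructed bubbling solutions near resonant parameters. There the interior and boundary masses are prescribed separately. The coefficient of $e^u$ is then an unknown, so these results do not decide the solvability of \eqref{main} for a given $\lambda$.

Our first result answers both questions for all $\lambda$.

\begin{theorem}\label{T1}
Problem \eqref{main} has a solution if and only if $\lambda>0$. It has a nonradial solution if and only if $\lambda=1$ or $\lambda>2$.
\end{theorem}

The rigidity theorem of \cite{DHP} nevertheless has an optimal extension to the whole range. Let $\operatorname{ord}_0q$ denote the order of vanishing of $q$ at the origin.

\begin{theorem}\label{T2}
If $\lambda\neq1$, then every nonradial solution of \eqref{main} satisfies
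\[
\operatorname{ord}_0q<\lambda-2 .
\]
For every $\lambda>2$ there is a solution for which $\operatorname{ord}_0q$ is the largest integer smaller than $\lambda-2$.
\end{theorem}

The cases $\lambda\le2$ and $2<\lambda\le3$ of this inequality are the two results of \cite{DHP} quoted above.

Let $\mathcal D_n\subset O(2)$ be the group generated by $z\mapsto e^{2\pi i/n}z$ and $z\mapsto\bar z$.

\begin{theorem}\label{T3}
Let $n\ge2$ and $j\ge1$ be integers, and let $jn<\lambda<jn+2$. Then \eqref{main} has a solution whose symmetry group in $O(2)$ is exactly $\mathcal D_n$.
\end{theorem}

Thus, for $N<\lambda<N+2$, different divisors $n\geq 2$ of the integer $N$ give noncongruent solutions. In particular, the number of solutions modulo $O(2)$ is unbounded in $\lambda$.

Our last result is a complete classification on an interval beyond the threshold.

\begin{theorem}\label{T4}
There is $\varepsilon>0$ such that, for $2<\lambda<2+\varepsilon$, the solutions of \eqref{main} are the two functions \eqref{radial} and the rotations of a single function $u_\lambda$ with symmetry group $\mathcal D_2$. As $\lambda\downarrow2$,
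\[
\frac{e^{u_\lambda(0)}}{\lambda-2}\to4(1+\sqrt2),\qquad
u_\lambda-u_\lambda(0)\to-2\log|1-z^2|,
\]
the second limit being locally uniform in $\overline\D\setminus\{\pm1\}$.
\end{theorem}

\begin{remark}
Propositions \ref{rigid} and \ref{bif} show that $\lambda=2$ is also the exact threshold for \eqref{general} with $K=1$ and any $k\in[0,1]$, including the Neumann case $k=0$. The number $\varepsilon$ in Theorem \ref{T4} is not explicit. We do not know whether the nonradial solution remains unique on all of $(2,3]$.
\end{remark}

We rely on the holomorphic lift and the Hardy space identities of \cite{DHP}. We observe that they make the lifts compact even when $u$ blows up, and that blow-up limits are polynomials. For $k=1$ there is no need to find a bifurcation in $\lambda$. We instead fix $\lambda$, let $k$ vary, and follow a global branch from a value $k>1$ down to $k=0$. This gives Theorem \ref{T3} for $j=1$, which already covers every $\lambda>2$. For $j\ge2$ we adapt the barycenter min-max scheme of \cite{DM} to a cone of angularly monotone functions. The use of moments to detect barycenters is taken from \cite{BM}.

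Section 2 contains the rigidity and compactness statements. Theorems \ref{T1} and \ref{T2} are proved in Section 3, Theorem \ref{T3} in Section 4, and Theorem \ref{T4} in Section 5.

\section{Rigidity and compactness}

In this section we work with the problem
\begin{equation}\label{Pk}
-\Delta u=e^{2u}\ \text{ in }\D,\qquad \partial_\nu u+\lambda=ke^u\ \text{ on }\Sone,
\end{equation}
where $k\in\R$. Its weak $H^1$ solutions are smooth on $\overline\D$ by elliptic regularity.

Put $a=\lambda-1$ and $D=z\partial_z$. The Taylor coefficients of a holomorphic function $f$ are written $f_m$, and $\HH^s$ is the space with norm $\|f\|_{\HH^s}^2=\sum(1+m)^{2s}|f_m|^2$. The embeddings $\HH^1\subset C(\overline\D)$ and $\HH^2\subset C^1(\overline\D)$ are compact. For a real function $\psi$ on $\Sone$ with Fourier coefficients $\hat\psi_m$, set
\[
S\psi=\tfrac12\hat\psi_0+\sum_{m\ge1}\hat\psi_mz^m ,
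\]
so that $2\Re S\psi=\psi$ on $\Sone$. We omit the indices of sequences and mark limits by a star.

\subsection{The lift and the Hardy identities}
Apart from the converse in Lemma \ref{lift} and the estimates \eqref{H2} and \eqref{qbound}, this subsection comes from \cite[Section 2]{DHP}. We include the short proofs.

Let $Y:\D\to\mathbb C^2$ be holomorphic, with $\det(Y',Y)$ equal to a constant $\delta>0$. By the Gram identity, the formula
\[
e^{-u}=\frac{|Y|^2}{2\delta}
\]
defines a solution of $-\Delta u=e^{2u}$. We call $Y$ a \emph{lift} of $u$. Positive multiples of lifts are lifts.

Conversely, let $u\in C^\infty(\overline\D)$ satisfy $-\Delta u=e^{2u}$. Then $q$ is holomorphic, and $p=e^{-u}$ satisfies $p_{zz}=qp$. Let $y,\zeta$ solve $w''=qw$ with
\[
y(0)=1,\quad y'(0)=-u_z(0),\qquad \zeta(0)=0,\quad\zeta'(0)=1,
\]
and put $\delta=e^{u(0)}/2$. Then $Y=(\delta\zeta,y)$ is a lift, which we call the \emph{standard lift}. Indeed, $2\delta p$ and $|Y|^2$ are real analytic solutions of $F_{zz}=qF$, $F_{\bar z\bar z}=\bar qF$, with the same values of $F,F_z,F_{\bar z},F_{z\bar z}$ at $0$. Below, $Y$ is always a positive multiple of the standard lift. Set
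\[
g=\exp S(\log|Y|^2),\qquad X=Y/g,\qquad G=Dg/g .
\]
These functions are smooth on $\overline\D$, and $|X|=1$ on $\Sone$. The boundary condition in \eqref{Pk} reads $p_r=\lambda p-k$, that is,
\begin{equation}\label{bc}
2\Re\langle DY,Y\rangle=\lambda|Y|^2-2k\delta\quad\text{on }\Sone.
\end{equation}

\begin{lemma}\label{lift}
Condition \eqref{bc} holds for some constant $k$ if and only if $z^2q=aG$, or equivalently
\begin{equation}\label{hardy}
D(D-1)Y=aXDg .
\end{equation}
\end{lemma}

\begin{proof}
On $\Sone$ we have $\Im(z^2p_{zz})=-\frac12\partial_\theta(p_r-p)$ and $\Im G=\frac12u_\theta$. Hence
\[
p\,\Im(z^2q-aG)=-\tfrac12\partial_\theta(p_r-\lambda p).
\]
The holomorphic function $z^2q-aG$ vanishes at $0$. So it is real on $\Sone$ only if it is identically zero.
\end{proof}

\begin{lemma}\label{moments}
Let $u$ solve \eqref{Pk}, and put $d_N=\sum_{m\le N}(|g_m|^2-|Y_m|^2)$. Then $d_N\ge0$ and
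\begin{gather}
\sum_{m\ge1}m(\lambda-m)|g_m|^2=2\sum_{N\ge1}Nd_N,\label{first}\\
\|g\|_{\HH^2}\le\|Y\|_{\HH^2}\le C\|Y\|_{\HH^0}.\label{H2}
\end{gather}
If $k\ge0$, then also
\begin{equation}\label{qbound}
|q(z)|\le C/(1-|z|).
\end{equation}
The constants depend only on a bound for $|\lambda|$.
\end{lemma}

\begin{proof}
Multiplication by $X$ is an isometry for the $\HH^0$ norm, and $Y$ agrees with $X\sum_{m\le N}g_mz^m$ up to degree $N$. So $d_N\ge0$, and $d_N\to0$ rapidly. For polynomial weights $w_m$, summation by parts gives
\begin{equation}\label{abel}
\sum w_m(|Y_m|^2-|g_m|^2)=\sum(w_{N+1}-w_N)d_N .
\end{equation}
Pairing \eqref{hardy} with $Y=Xg$ gives $\sum m(m-1)|Y_m|^2=a\sum m|g_m|^2$. With \eqref{abel}, this is \eqref{first}. Taking norms in \eqref{hardy} and using \eqref{abel}, we get
\[
\sum m^2(m-1)^2|Y_m|^2=a^2\sum m^2|g_m|^2\le a^2\sum m^2|Y_m|^2 .
\]
This and \eqref{abel} imply \eqref{H2}.

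Let $U$ be the harmonic extension of $u|_{\Sone}$. Since $u\ge U$, for $k\ge0$ we have $U_r\ge u_r\ge-\lambda$ on $\Sone$. Thus $\Re G=-\frac12rU_r\le\lambda/2$. As $G(0)=0$, the Borel--Carath\'eodory inequality gives $|G|\le\lambda|z|/(1-|z|)$. This proves \eqref{qbound} for $|z|\ge1/2$, and the maximum principle gives the rest.
\end{proof}

\subsection{The order of vanishing}

\begin{proposition}\label{rigid}
Let $\lambda\ne1$, $k\in\R$, and let $u$ solve \eqref{Pk}. Then $u$ is radial if and only if $G\equiv0$. If $u$ is nonradial, then $\operatorname{ord}_0q<\lambda-2$. In particular, a nonradial solution can be invariant under the rotation by $2\pi/n$ only if $\lambda>n$.
\end{proposition}

\begin{proof}
If $u$ is radial, then $g$ is constant. If $G\equiv0$, then $Y=Y_0+Y_1z$ and $|Y|$ is constant on $\Sone$. So $\langle Y_1,Y_0\rangle=0$ and $u$ is radial.

Let $u$ be nonradial, and let $n\ge2$ be the order of $G=z^2q/a$ at $0$. Then $g_m=0$ for $0<m<n$. If $n\ge\lambda$, the left side of \eqref{first} is nonpositive, so $d_1=0$. Since $g_1=0$, this says $|X_0|^2+|X_1|^2=1$, and therefore $X$ is affine. Then $\delta g^{-2}=\det(X',X)$ is constant, a contradiction. (This last step is the endpoint argument of \cite{DHP}.) Finally, invariance under the rotation by $2\pi/n$ makes $G$ a function of $z^n$.
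\end{proof}

\subsection{Limits of lifts}

\begin{proposition}\label{compact}
Consider a sequence of solutions of \eqref{Pk} with $k\ge0$ and $\lambda\to\lambda_*>1$. Normalize the lifts by $\|Y\|_{\HH^0}=1$. Along a subsequence, $Y\to Y^*$ and $g\to g^*$ in $C^1(\overline\D)$, $\delta\to\delta_*$, and $k\delta\to\kappa<\infty$. If $\delta_*>0$, then $u$ converges in $C^1(\overline\D)$ to a solution, and $G$ converges uniformly. If $\delta_*=0$, then $Y^*=Pe$ with a scalar function $P$ and a constant unit vector $e$, and the following hold.

$(i)$ The zeros of $P$ in $\overline\D$ are simple, and at most $\lambda_*/2$ of them lie in $\D$.

$(ii)$ If $\kappa>0$, then $P$ has no zeros on $\Sone$.

$(iii)$ If $\kappa=0$, then $P$ is a polynomial of degree at most $\lambda_*$, and $\lambda_*=2l+l'$, where $l$ and $l'$ count its zeros in $\D$ and on $\Sone$. If the solutions are $\mathcal D_n$-invariant, then $\lambda_*\equiv0$ or $2\pmod n$.
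\end{proposition}

\begin{proof}
The convergence follows from \eqref{H2} and \eqref{bc}. If $\delta_*>0$, then $Y^*$ has no zeros in $\overline\D$. Since $|g|\ge\min_{\Sone}|Y|$, the claims for this case follow.

Let $\delta_*=0$. The components of $Y^*$ have zero Wronskian, so $Y^*=Pe$ with $P\not\equiv0$. By \eqref{qbound}, $|P''|\le C|P|/(1-|z|)$. Hence the zeros in $\D$ are simple. Suppose $P(\xi)=P'(\xi)=0$ with $|\xi|=1$, and let $B=\max_{s\le r\le1}|P'(r\xi)|$. On this segment $|P(r\xi)|\le(1-r)B$, so $|P''|\le CB$ and $B\le C(1-s)B$. Thus $B=0$ for $s$ near $1$, which is impossible. Next,
\[
\frac1{2\pi}\int_0^{2\pi}r\partial_r\log|Y|^2\,d\theta=\frac1{2\pi}\int_{|z|<r}e^{2u}\le\lambda .
\]
If $P\neq0$ on $|z|=r$, the left side tends to twice the number of zeros of $P$ in $|z|<r$. This proves $(i)$.

The limit of \eqref{bc} is $2\Re(\bar PDP)=\lambda_*|P|^2-2\kappa$, which gives $(ii)$.

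If $\kappa=0$, the $C^1$ function $\phi(\theta)=e^{-i\lambda_*\theta/2}P(e^{i\theta})$ satisfies $\Im(\bar\phi\phi')=0$. Its zeros are simple, so it takes values in one line through $0$. After changing $e$ by a unimodular factor, $\phi$ is real. Then $\lambda_*$ is an integer $N$ and $\overline{P_m}=P_{N-m}$. So $P$ is a polynomial whose $N$ zeros on the Riemann sphere are symmetric about $\Sone$, and $N=2l+l'$. In the invariant case, the zeros in $\overline\D\setminus\{0\}$ come in groups of $n$.
\end{proof}

For $n\ge2$, no number in $(jn,jn+2)$ is congruent to $0$ or $2$ modulo $n$. Hence $(iii)$ cannot occur for $\mathcal D_n$-invariant solutions when $\lambda_*$ lies in such an interval.

\section{Nonradial solutions for $n<\lambda<n+2$}

In this section we fix $n\ge2$ and $\lambda\in(n,n+2)$, and treat $k$ as an unknown.

\subsection{A fixed point equation}
Let $E$ be the real Hilbert space of series $G=\sum_{m\in\{n,2n,\dots\}}G_mz^m\in\HH^0$ with real coefficients. For $G\in E$, let $y=1+O(z^2)$ and $\zeta=z+O(z^2)$ solve $z^2w''=aGw$. Both $y$ and $\zeta/z$ are real power series in $z^n$.

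The bound $|G(z)|\le\|G\|_{\HH^0}(1-|z|)^{-1/2}$ is integrable along radii. So the Picard series for $y$ and $\zeta$ converge in $C(\overline\D)$, uniformly on bounded subsets of $E$. By the equation, $G\mapsto(\zeta,y)\in\HH^2$ is smooth and bounded on bounded sets. For $0<t<1$ define
\[
Y=(\sqrt t\,\zeta,\sqrt{1-t}\,y),\qquad
T(t,G)=DS\log\bigl(t|\zeta|^2+(1-t)|y|^2\bigr)\in E .
\]
Here $\delta=\det(Y',Y)=\sqrt{t(1-t)}$, and $\delta\le|Y||Y'|$. Let $G$ range over a bounded set and $t$ over a compact subset of $(0,1)$. Then $|Y|$ is bounded below, and so $T(t,G)$ is bounded in $\HH^1$. Thus $T$ is smooth and compact. The same formula defines a smooth map near $[0,1]\times\{0\}$, and $T(t,0)=0$.

A fixed point $G=T(t,G)$ lies in every $\HH^s$, since $T$ gains one derivative. By Lemma \ref{lift}, $Y$ is then the lift of a $\mathcal D_n$-invariant solution of \eqref{Pk}, with $e^{u(0)}=2\sqrt{t/(1-t)}$. By \eqref{bc}, the constant $k=k(t,G)$ is continuous on the set of fixed points.

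To first order at $G=0$, the direction $z^m$ changes $y$ by $\frac{az^m}{m(m-1)}$ and $\zeta/z$ by $\frac{az^m}{m(m+1)}$. Therefore
\[
\partial_GT(t,0)z^m=\Lambda_m(t)z^m,\qquad \Lambda_m(t)=a\Bigl(\frac{1-t}{m-1}+\frac t{m+1}\Bigr).
\]
Since $n-1<a<n+1\le2n-1$, we have $\Lambda_m<1$ on $[0,1]$ for $m\ge2n$, while $\Lambda_n$ decreases through $1$ at a single point $t_0\in(0,1)$. So $\mathrm{Id}-\partial_GT(t,0)$ is invertible for $t\in[0,1]\setminus\{t_0\}$, and the Leray--Schauder index of $G=0$ changes sign at $t_0$.

\begin{lemma}\label{k0}
We have $k(t_0,0)>1$.
\end{lemma}

\begin{proof}
Put $c=1-2t_0\in(-1,1)$. The equation $\Lambda_n(t_0)=1$ reads $a=(n^2-1)/(n+c)$. By \eqref{bc},
\[
2\delta\,k(t_0,0)=\lambda-2t_0=a+c=n-\frac{1-c^2}{n+c}>n-\frac1{n-1}\ge1 .
\]
Since $2\delta\le1$, the lemma follows.
\end{proof}

We now use $s=\log\frac t{1-t}\in\R$ as the parameter.

\begin{lemma}\label{bounded}
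The fixed points with $G\ne0$ and $k\ge0$ form a bounded subset of $\R\times E$.
\end{lemma}

\begin{proof}
Otherwise, apply Proposition \ref{compact} to a sequence of them that leaves every bounded set. We must have $\delta_*=0$, and then $\kappa>0$ because $(iii)$ is excluded. So $P$ has no zeros on $\Sone$ and at most $\lambda/2<n$ zeros in $\D$. By symmetry it can vanish only at the origin.

The function $g^*$ has no zeros in $\overline\D$, and $|g^*|=|P|$ on $\Sone$. Thus, up to a constant factor, $P=z^\sigma g^*$ with $\sigma\in\{0,1\}$. Also $G\to Dg^*/g^*$ uniformly. The limit of \eqref{hardy} is $D(D-1)(z^\sigma g^*)=az^\sigma Dg^*$, or
\[
m(m+2\sigma-\lambda)g_m^*=0 .
\]
Only multiples $m$ of $n$ occur, so $g^*$ is constant and $G\to0$. Hence $t$ tends to $0$ or $1$ along a subsequence. But by the implicit function theorem, all fixed points near $(t,G)=(0,0)$ and $(1,0)$ have $G=0$. This is a contradiction.
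\end{proof}

\begin{proposition}\label{bif}
For $n<\lambda<n+2$ and $0\le k\le1$, problem \eqref{Pk} has a solution with symmetry group exactly $\mathcal D_n$.
\end{proposition}

\begin{proof}
We use the global bifurcation theorem of Rabinowitz \cite{R}, see also \cite[Section II.3]{Ki}. Let $T:\R\times E\to E$ be compact with $T(s,0)=0$, and suppose that the index of the trivial fixed point changes at an isolated degenerate value $s_0$. Then $(s_0,0)$ lies in the closure of the set of nontrivial fixed points, and its component $\mathcal K$ in this closure is unbounded or contains another trivial point.

In our case the second alternative is excluded by the implicit function theorem. By Lemma \ref{bounded}, $k$ is negative somewhere on $\mathcal K$. By Lemma \ref{k0} and connectedness, $k$ takes every value in $[0,1]$ at a point of $\mathcal K$ with $G\ne0$. The corresponding solution is nonradial, so its symmetry group is $\mathcal D_{n'}$ for a multiple $n'$ of $n$. Proposition \ref{rigid} gives $n'<\lambda<2n$, and so $n'=n$.
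\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
The inequality in Theorem \ref{T2} is Proposition \ref{rigid}. For $\lambda\le2$, Theorem \ref{T1} consists of the results of \cite{DHP} recalled in the introduction. Given $\lambda>2$, choose $n\ge2$ with $n<\lambda\le n+1$. Proposition \ref{bif} with $k=1$ gives a nonradial solution of \eqref{main}. It satisfies $n-2\le\operatorname{ord}_0q<\lambda-2\le n-1$, so $\operatorname{ord}_0q=n-2$. \qed

\section{The proof of Theorem \ref{T3}}

By Proposition \ref{bif} we may assume $j\ge2$. Then $\lambda>4$, and \eqref{main} has no radial solution. We fix a compact interval $J\subset(jn,jn+2)$. The estimates in the first two subsections are uniform for $\lambda\in J$.

\subsection{The functional and an invariant cone}
Let $H$ be the space of $\mathcal D_n$-invariant $v\in H^1(\D)$ with $\int_{\Sone}v=0$, normed by $\|v\|=\|\nabla v\|_{L^2}$. Let $\mathcal C\subset H$ be the closed convex cone of functions that are nonincreasing in $\theta\in[0,\pi/n]$. Equivalently,
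\[
v^h(r,\theta):=v(r,\theta+h)-v(r,\theta-h)\le0\qquad\text{for }0\le\theta,h\le\pi/n .
\]
Put $A=\int_\D e^{2v}$ and $L=\int_{\Sone}e^v\ge2\pi$. As in the mean field formulation of \cite{BL2}, we eliminate the additive constant and set
\[
I_\lambda(v)=\tfrac12\|v\|^2+\max_{c\in\R}\bigl(2\pi\lambda c-\tfrac12e^{2c}A-e^cL\bigr).
\]
The maximum point $c=c_\lambda(v)$ solves $e^{2c}A+e^cL=2\pi\lambda$. It increases with $\lambda$, and
\begin{equation}\label{Ic}
\partial_\lambda I_\lambda=2\pi c_\lambda\le2\pi\log\lambda,\qquad I_\lambda=\tfrac12\|v\|^2+2\pi\lambda c_\lambda+O(1).
\end{equation}
The $W^{1,1}$ trace inequality applied to $e^v$ gives $L\le C\sqrt A\,(1+\|v\|)$. Hence
\begin{equation}\label{IA}
-C\log(2+\|v\|)\le I_\lambda(v)-\tfrac12\|v\|^2+\pi\lambda\log A\le C .
\end{equation}
We shall use the inequalities of Moser \cite{M} and Chang--Yang \cite{CY} in the form
\begin{equation}\label{MT}
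\log\int_\D e^{2w}\le\frac1{2\pi\omega}\|\nabla w\|_{L^2}^2+C\|w\|_{L^2}+C,
\end{equation}
with $\omega=2$ for $w\in H_0^1(\D)$ and $\omega=1$ for $w\in H^1(\D)$.

We have $\nabla I_\lambda(v)=v-Kv$, where $w=Kv\in H$ solves
\[
-\Delta w=e^{2(v+c)}\ \text{ in }\D,\qquad\partial_\nu w=e^{v+c}-\lambda\ \text{ on }\Sone .
\]
So a critical point $v$ gives the solution $v+c$ of \eqref{main}. By \eqref{MT} and the trace bound above, $K$ is compact and is Lipschitz on bounded sets.

Moreover, $K(\mathcal C)\subset\mathcal C$. Indeed, if $v\in\mathcal C$, then $w^h$ vanishes on the two sides of the sector $0<\theta<\pi/n$ by symmetry. It satisfies $-\Delta w^h\le0$ in the sector and $\partial_\nu w^h\le0$ on its arc. Testing with $(w^h)^+$ on the sector gives $w^h\le0$.

\subsection{Linking with the moment body}
Let $M\subset\R^j$ be the set of vectors $(\int x^i\,d\sigma)_{i=1}^j$, where $\sigma$ runs over the probability measures on $[0,1]$. It is compact and convex, with nonempty interior. If $\sigma$ is supported on $l$ points of $(0,1)$, together with $e_0\in\{0,1\}$ atoms at $0$ and $e_1\in\{0,1\}$ atoms at $1$, we call $2l+e_0+e_1$ its weight.

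By \cite[Chapter II]{KS}, a point $\xi$ lies in $\partial M$ if and only if it is represented by a measure of weight at most $j$, and then it has only one representing measure $\sigma_\xi$. By compactness, $\xi\mapsto\sigma_\xi$ is weakly continuous on $\partial M$.

Fix an interior point $\xi_0$ of $M$, and define
\[
\mu_v=A^{-1}e^{2v}\,dx,\qquad\Psi(v)=\Bigl(\int_\D|z|^i\,d\mu_v\Bigr)_{i=1}^j\in M .
\]
The next lemma is an improved Moser--Trudinger inequality in the manner of \cite{CL}.

\begin{lemma}\label{lower}
There is $C_0$ such that $I_\lambda(v)\ge-C_0$ whenever $\lambda\in J$ and $\Psi(v)=\xi_0$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $\Psi(v)=\xi_0$, $I_\lambda(v)\to-\infty$, $\lambda\to\lambda_*$, and $\mu_v\rightharpoonup\mu$ on $\overline\D$. By \eqref{IA}, $\ell:=\log A\to\infty$ and $\|v\|^2\le(2\pi\lambda_*+o(1))\ell$.

Take finitely many distinct points $x_i\in\operatorname{supp}\mu$. Put $\omega_i=2$ if $x_i\in\D$ and $\omega_i=1$ otherwise. Choose cutoffs $0\le\chi_i\le1$ with disjoint supports, equal to $1$ near $x_i$, and supported in $\D$ if $x_i\in\D$. For $\epsilon>0$ let $w=(v-\epsilon\ell)^+$. Then $\|w\|_{L^2}^2\le\|v\|_{L^4}^4/(\epsilon\ell)^2=O(1)$. By \eqref{MT},
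\[
2\pi\omega_i(1-2\epsilon)\ell\le2\pi\omega_i\log\int_\D e^{2\chi_iw}+O(1)\le\int_{\operatorname{supp}\chi_i}|\nabla v|^2+O(\sqrt\ell).
\]
Summing over $i$, passing to the limit and letting $\epsilon\to0$, we find $\sum\omega_i\le\lambda_*$.

So $\mu$ has finite support. Since $\mu$ is $\mathcal D_n$-invariant, its image under $z\mapsto|z|$ satisfies $n(2l+e_1)+2e_0\le\lambda_*<jn+2$. For either value of $e_0$, this forces $2l+e_0+e_1\le j$. Thus $\xi_0\in\partial M$, a contradiction.
\end{proof}

\begin{lemma}\label{test}
There is a continuous map $\varphi:\partial M\to\mathcal C$ such that $I_\lambda\circ\varphi\le-C_0-1$ for $\lambda\in J$, and $\Psi\circ\varphi$ is homotopic to the inclusion in $\R^j\setminus\{\xi_0\}$.
\end{lemma}

\begin{proof}
For large $\tau$, define on the sector $|\theta|\le\pi/n$
\[
\phi(z)=\log\int\frac{\tau}{1+\tau^2|z-x|^2}\,d\sigma_\xi(x),
\]
and extend $\phi$ by rotations. Let $\bar\phi$ be its mean on $\Sone$. Then $\varphi(\xi)=\phi-\bar\phi$ lies in $\mathcal C$ and is continuous in $\xi$. The following estimates are uniform in $\xi$.

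On the sector, $|\nabla\phi|\le\max_x\min\{\tau,2/|z-x|\}$, where $x$ runs over the atoms. Integrating separately for each atom, we obtain
\[
\|\varphi(\xi)\|^2\le4\pi(2nl+ne_1+2e_0)\log\tau+C\le4\pi jn\log\tau+C .
\]
On the sector we also have $e^\phi\le\tau^{-1}\operatorname{dist}(z,\operatorname{supp}\sigma_\xi)^{-2}$, so $\bar\phi\le-\log\tau+C$. Some atom has mass at least $1/j$, so $\int_\D e^{2\phi}\ge1/C$. By \eqref{IA},
\[
I_\lambda(\varphi(\xi))\le2\pi(jn-\lambda)\log\tau+C\to-\infty .
\]

The same bounds show that $\Psi(\varphi(\xi))$ is at distance $o(1)$ from the set of moment vectors of probability measures supported in $\operatorname{supp}\sigma_\xi$. That set is convex, contains $\xi$, and lies in $\partial M$. So for large $\tau$ the segment from $\xi$ to $\Psi(\varphi(\xi))$ avoids $\xi_0$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Let $\Gamma$ be the set of continuous extensions $\gamma:M\to\mathcal C$ of $\varphi$. It is nonempty because $\mathcal C$ is convex. By Lemma \ref{test} and the Brouwer degree, each $\Psi\circ\gamma$ takes the value $\xi_0$. Hence
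\[
\beta(\lambda):=\inf_{\gamma\in\Gamma}\max_MI_\lambda\circ\gamma\ge-C_0 .
\]
We apply Struwe's monotonicity argument \cite{St}. By \eqref{Ic}, $\beta(\lambda)-C\lambda$ is nonincreasing, so $\beta$ is differentiable almost everywhere. Fix an interior point $\lambda$ of $J$ where it is differentiable.

For small $\epsilon>0$, choose $\gamma\in\Gamma$ with $I_{\lambda-\epsilon}\circ\gamma\le\beta(\lambda)+C\epsilon$. By \eqref{Ic}, $I_\lambda\circ\gamma\le\beta(\lambda)+C'\epsilon$. If $v\in\gamma(M)$ and $I_\lambda(v)\ge\beta(\lambda)-\epsilon$, then
\[
2\pi\epsilon\,c_\lambda(v)\ge I_\lambda(v)-I_{\lambda-\epsilon}(v)\ge-(C+1)\epsilon .
\]
By \eqref{Ic} again, $\|v\|\le B$ with $B$ independent of $\epsilon$.

Suppose that $I_\lambda$ has no critical point in $\mathcal C$. Since $K$ is compact, $\|\nabla I_\lambda\|\ge\eta>0$ on $\mathcal C\cap\{\|v\|\le B\}$. Let $\chi:H\to[0,1]$ be continuous, equal to $0$ where $I_\lambda\le\beta(\lambda)-\epsilon$ and to $1$ where $I_\lambda\ge\beta(\lambda)-\epsilon/2$. Compose $\gamma$ with
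\[
v\mapsto v-s\chi(v)\nabla I_\lambda(v)=(1-s\chi(v))v+s\chi(v)Kv .
\]
For $0<s\le1$ the result belongs to $\Gamma$. For a small $s$ depending on $B$ but not on $\epsilon$, this step lowers $I_\lambda$ by at least $s\chi\eta^2/2$. If $\epsilon$ is small, the new maximum is below $\beta(\lambda)$, a contradiction.

Thus, for almost every $\lambda\in(jn,jn+2)$, problem \eqref{main} has a solution in $\mathcal C+\R$. By Proposition \ref{compact} and the observation after it, the same holds for every $\lambda$ in this interval. The solution is nonradial. If its symmetry group were larger than $\mathcal D_n$, it would have an angular period at most $\pi/n$. Being monotone on $[0,\pi/n]$, it would then be radial. \qed

\section{Classification of solutions for $2<\lambda<2+\varepsilon$}

In this section we consider an arbitrary sequence of nonradial solutions of \eqref{main} with $\lambda\downarrow2$. By Proposition \ref{rigid}, $q(0)\ne0$, and we rotate each solution so that $q(0)<0$. We use the standard lift $Y=(\delta\zeta,y)$. Then $y_0=1$, and $y_2=q(0)/2$ is real.

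\subsection{Asymptotics of nonradial solutions}

\begin{lemma}\label{limit}
The lifts $Y$ are bounded in $\HH^2$, $Y\to(0,1-z^2)$ in $C^1(\overline\D)$, and $\delta\to0$.
\end{lemma}

\begin{proof}
We have $g_1=0$ and $g_2/g_0=q(0)/(2a)<0$. By \eqref{hardy}, $Y_2=ag_2X_0$. For $\lambda\le3$, \eqref{first} gives
\[
2(\lambda-2)|g_2|^2\ge4d_2\ge4(d_2-d_1)=4|g_2|^2(1-a^2|X_0|^2).
\]
So $|X_0|\to1$, and $X-X_0\to0$ in $\HH^0$. In Proposition \ref{compact} we therefore have $Y^*=g^*e$ and $\delta_*=\kappa=0$. By Hurwitz's theorem, $g^*$ has no zeros in $\D$. By $(iii)$, it is a quadratic polynomial with both zeros on $\Sone$. Since $g_1^*=0$ and $g_2^*/g_0^*\le0$, it is a multiple of $1-z^2$. Returning to the normalization $Y(0)=(0,1)$ and using \eqref{H2}, we obtain the lemma.
\end{proof}

\begin{lemma}\label{linear}
For smooth real $\psi$ on $\Sone$, we have $\|yDS\psi\|_{\HH^{-1}}\le C(\|\psi\|_{L^1}+\|y\psi\|_{L^2})$.
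\end{lemma}

\begin{proof}
The $m$-th coefficient of $yDS\psi$ is
\[
\sum_{l\le m}(m-l)y_l\hat\psi_{m-l}=m\,\widehat{(y\psi)}_m-\sum_{l\ge0}\min\{l,m\}\,y_l\hat\psi_{m-l},
\]
and $\sum l|y_l|\le C\|y\|_{\HH^2}\le C$.
\end{proof}

\begin{proposition}\label{expansion}
We have $(\lambda-2)/\delta\to(\sqrt2-1)/2$. There is $V\in C(\overline\D)$, independent of the sequence, such that $y=1-z^2+\delta V+o(\delta)$ uniformly on $\overline\D$.
\end{proposition}

\begin{proof}
By \eqref{qbound}, $|\zeta(re^{i\theta})|\le1+C\int_0^r|\zeta(se^{i\theta})|\,ds$, so $\zeta$ is uniformly bounded. Also $\delta D\zeta\to0$ uniformly by Lemma \ref{limit}. Thus \eqref{bc} becomes
\[
2\Re(\bar yDy)-\lambda|y|^2=-2\delta+o(\delta)\quad\text{on }\Sone .
\]
Let $\xi_\pm\to\pm1$ minimize $|y|$ on $\Sone$ near $\pm1$. At these points $\bar yDy$ is real, $y\to0$ and $Dy\to-2$. Hence $y(\xi_\pm)=\delta/2+o(\delta)$, and
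\[
y(z)=\tfrac\delta2+2(1-z/\xi_\pm)+o(\delta+|z-\xi_\pm|)+O(|z-\xi_\pm|^2).
\]
Since $\Re(1-z/\xi_\pm)\ge0$, it follows that for $z\in\overline\D$ and $0\le s\le1$,
\begin{equation}\label{size}
|y(z)|\asymp\delta+\min_\pm|z-\xi_\pm|,\qquad |y(sz)|\ge C^{-1}(|y(z)|+1-s).
\end{equation}
In particular, $y$ has no zeros. Put
\begin{equation}\label{f}
f=\frac{\delta\zeta}y=\delta z\int_0^1\frac{ds}{y(sz)^2},\qquad F=\log(1+|f|^2)\le\frac{C\delta^2}{|y|^2}.
\end{equation}
Then $g=ye^{SF}$, and \eqref{hardy} gives
\begin{equation}\label{yeq}
D(D-\lambda)y=a\,yDSF .
\end{equation}
The coefficients of $z$ and $z^2$ in this equation yield
\begin{equation}\label{low}
y_1=-\hat F_1,\qquad2(2-\lambda)y_2=a(2\hat F_2-\hat F_1^2).
\end{equation}

Let $z=\xi_\pm e^{i\delta\tau}$, $s=1-\delta\sigma$ and $Q=\frac12-2i\tau$. Then $y(sz)/\delta\to Q+2\sigma$. By \eqref{size} and dominated convergence, $f(z)\to\pm1/(2Q)$ and
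\[
\frac{\hat F_m}\delta\to\gamma_m:=\frac{1+(-1)^m}{2\pi}\,c_0,\qquad
c_0=\int_\R\log\Bigl(1+\frac1{4|Q|^2}\Bigr)d\tau=\frac\pi2(\sqrt2-1).
\]
Now \eqref{low} gives $(\lambda-2)/\delta\to\gamma_2$, which is the first claim.

Let $W=(y-1-y_2z^2)/\delta$. For $\psi=F/\delta$ we have $\|\psi\|_{L^1}\le C$ and $\|y\psi\|_{L^2}\le C\sqrt\delta$. By \eqref{yeq}, \eqref{low} and Lemma \ref{linear}, $W$ is bounded in $\HH^1$. Moreover, $W_1\to0$, and $m(m-2)W_m\to m\gamma_m-(m-2)\gamma_{m-2}$ for $m\ge3$. So $W$ converges uniformly to a fixed even function $W^*$ with real coefficients. Evaluating $y$ at $\xi_\pm$, we get
\[
1+y_2\xi_\pm^2=\delta\bigl(\tfrac12-W^*(1)\bigr)+o(\delta).
\]
Since $y_2$ is real, the imaginary part gives $\xi_\pm=\pm1+o(\delta)$. The real part then gives the expansion, with $V=W^*+(\frac12-W^*(1))z^2$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
By \eqref{radial}, there are two radial solutions for $2<\lambda<1+\sqrt2$. Proposition \ref{bif} gives a solution with symmetry group $\mathcal D_2$. Since $e^{u(0)}=2\delta$ and $u-u(0)=-\log|Y|^2$, the two limits follow from Lemma \ref{limit} and Proposition \ref{expansion}.

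It remains to prove uniqueness. Suppose that, along a sequence $\lambda\downarrow2$, there are two distinct nonradial solutions $u,\tilde u$, both normalized as above. Put
\[
Z=y-\tilde y,\qquad\eta=\|Z\|_{L^\infty}+|\delta-\tilde\delta|,\qquad\psi=(F-\tilde F)/\eta .
\]
Here $\eta>0$, because $y$ and $\delta$ determine $u$ by \eqref{f}. Proposition \ref{expansion} gives $\eta=o(\delta)$. We divide the argument into three steps.

\textbf{Step 1. Compactness of the difference.}
By \eqref{size} and \eqref{f}, $|f-\tilde f|\le C\eta/|y|$, and so $|\psi|\le C\delta/|y|^2$. With $h=S\tilde F$, equation \eqref{yeq} gives
\begin{equation}\label{Zeq}
D(D-\lambda)Z=a\eta\,yDS\psi+aZDh .
\end{equation}
We have $\|h\|_{\HH^0}\le C\sqrt\delta$ and $ZDh=D(Zh)-hDZ$. The coefficients of $hDZ$ are bounded by $\|h\|_{\HH^0}\|Z\|_{\HH^1}$. Therefore
\[
\|ZDh\|_{\HH^{-1}}\le C\sqrt\delta\,\|Z\|_{\HH^1}.
\]
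We use \eqref{Zeq} and Lemma \ref{linear} for the modes $m\ge3$, and $|Z_m|\le\eta$ for the others. This gives $\|Z\|_{\HH^1}\le C\eta$. Along a subsequence, $Z/\eta\to Z^*$ uniformly and $(\delta-\tilde\delta)/\eta\to b$, where
\begin{equation}\label{one}
\|Z^*\|_{L^\infty}+|b|=1 .
\end{equation}
At $z=\pm e^{i\delta\tau}$, formula \eqref{f} and dominated convergence give, locally uniformly in $\tau$,
\begin{equation}\label{df}
\frac\delta\eta(f-\tilde f)\to\pm\Bigl(\frac b{2Q}-\frac{Z^*(\pm1)}{2Q^2}\Bigr).
\end{equation}

\textbf{Step 2. The boundary condition at $\pm1$.}
We work on the two arcs $z=\pm e^{i\delta\tau}$, $|\tau|\le1$. There $Y,\tilde Y=O(\delta)$, $Y-\tilde Y=O(\eta)$ and $DY\to(0,-2)$. The first component of $DY$ is $fDy+z\delta/y$. So the first component of $D(Y-\tilde Y)$ is
\[
\tilde fDZ+\bigl[(f-\tilde f)Dy+z(\delta/y-\tilde\delta/\tilde y)\bigr].
\]
By \eqref{df}, the leading terms in the bracket cancel, and the bracket is $o(\eta/\delta)$. By Step 1, the mean of $|DZ|$ over each arc is $O(\eta/\sqrt\delta)$. Hence the mean of $|D(Y-\tilde Y)|$ is $o(\eta/\delta)$.

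Subtracting the two equations \eqref{bc}, we obtain
\[
2\Re\langle DY,Y-\tilde Y\rangle+2\Re\langle D(Y-\tilde Y),\tilde Y\rangle=O(\delta\eta)-2(\delta-\tilde\delta).
\]
Averaging over each arc and dividing by $\eta$ gives, in the limit,
\begin{equation}\label{pin}
\Re Z^*(\pm1)=b/2 .
\end{equation}

\textbf{Step 3. The second Fourier mode.}
By \eqref{df}, $\delta\psi(\pm e^{i\delta\tau})$ converges to the derivative at $\epsilon=0$ of
\[
\log\Bigl(1+\frac{(1+\epsilon b)^2}{4|Q+\epsilon Z^*(\pm1)|^2}\Bigr).
\]
By \eqref{pin}, $\Re(Q+\epsilon Z^*(\pm1))=(1+\epsilon b)/2$. After a translation and a dilation in $\tau$, the integral of this logarithm over $\R$ is $(1+\epsilon b)c_0$. Since $|\psi|\le C\delta/|y|^2$, dominated convergence gives $\hat\psi_m\to b\gamma_m$.

The coefficient of $z^2$ in \eqref{Zeq}, divided by $\eta$, now gives $0=2b\gamma_2$. Thus $b=0$, and $\hat\psi_m\to0$ for every $m$. By \eqref{Zeq} again, $m(m-2)Z_m^*=0$ for all $m$. As $Z_0=0$ and $Z_2$ is real, $Z^*$ is a real multiple of $z^2$. By \eqref{pin} it vanishes, contradicting \eqref{one}. \qed

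\end{document}
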